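\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dc}{\mathrm{d}^{\mathrm{c}}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Integration by parts for unbounded differences]{Integration by parts for unbounded differences of potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

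\begin{abstract}
We extend the integration by parts formula for non-pluripolar products to unbounded differences of potentials having the same singularity envelope. When one of the two differences is bounded on one side, the formula holds whenever its two sides are defined. In general, we give a necessary and sufficient condition for the formula including the gradient term. Absolute convergence is not enough: there are counterexamples of full mass in every big class, and we determine exactly which decay rates exclude them.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Fix a compact K\"ahler manifold $X$ of dimension $n$ and a smooth closed real $(1,1)$-form $\theta$ whose class is big. For $\varphi_1,\varphi_2,\psi_1,\psi_2,\gamma_1,\ldots,\gamma_{n-1}\in\PSH(X,\theta)$, put
\[
u=\varphi_1-\varphi_2,\quad v=\psi_1-\psi_2,\quad T=\theta_{\gamma_1}\wedge\cdots\wedge\theta_{\gamma_{n-1}},
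\]
and $\ddc u\wedge T=\theta_{\varphi_1}\wedge T-\theta_{\varphi_2}\wedge T$, the products being the non-pluripolar products of \cite{BEGZ10}. We are concerned with the formula
\begin{equation}\label{eq:ibp}
\int_X u\,\ddc v\wedge T=\int_X v\,\ddc u\wedge T.
\end{equation}

For \emph{bounded} $u$ and $v$, it is due to \cite{BEGZ10} Theorem~1.14 in the case of small unbounded loci and to Xia \cite{Xia19} in general. Lu \cite{Lu21} found a second proof. Vu (\cite{Vu20} Theorem~2.6) allowed an arbitrary closed positive current $T$ and identified both sides with $-\int_X\dd u\wedge\dc v\wedge T$. Do--Nguyen--Vu \cite{DNV25} treated bounded functions in the complex Sobolev space. Identities for unbounded differences are obtained by approximation in finite energy classes, see for example \cite{Xia26} Section~3.1. On hyperconvex domains, there are formulae for unbounded functions with prescribed boundary values (\cite{Ceg04}, \cite{DL26}, \cite{BLSZ26}).

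We assume neither boundedness nor finite energy. Write $P[\varphi]$ for the envelope of the singularity type of $\varphi$ (\cite{RWN14}). Our basic hypothesis is
\begin{equation}\label{eq:P}
P[\varphi_1]=P[\varphi_2],\quad P[\psi_1]=P[\psi_2].
\end{equation}
It holds when $u$ and $v$ are bounded, and also for any four potentials in the full mass class $\cE(X,\theta)$. It cannot be weakened: if $\psi_1$ has positive mass and $P[\psi_1]\neq P[\psi_2]$, then \eqref{eq:ibp} fails for some $T$ and some bounded $u$ (Remark~\ref{rmk:necessary}).

\begin{theorem}\label{thm:A}
Assume \eqref{eq:P}, and that one of $u,v$ is bounded from above or from below. Then \eqref{eq:ibp} holds as soon as both integrals are defined in $[-\infty,\infty]$.
\end{theorem}

Without a one-sided bound, we can say exactly when the three-term formula of \cite{BEGZ10} and \cite{Vu20} survives. Let $u_\pm=\max(\pm u,0)$, and note that $|u|=2\max(\varphi_1,\varphi_2)-\varphi_1-\varphi_2$.

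\begin{theorem}\label{thm:B}
Assume \eqref{eq:P}, and that both integrals in \eqref{eq:ibp} converge absolutely. The following are equivalent:
\begin{enumerate}
\item The improper integral
\[
\int_X\dd u\wedge\dc v\wedge T:=\lim_{a,a',b,b'\to\infty}\int_{\{-a'<u<a,\ -b'<v<b\}}\dd u\wedge\dc v\wedge T
\]
exists in $\mathbb{R}$.
\item At least one of $v_+,v_-$ is integrable with respect to $\ddc|u|\wedge T$.
\item $v$ is integrable with respect to $\ddc|u|\wedge T$, and $u$ with respect to $\ddc|v|\wedge T$.
\end{enumerate}
In this case,
\[
\int_X u\,\ddc v\wedge T=\int_X v\,\ddc u\wedge T=-\int_X\dd u\wedge\dc v\wedge T.
\]
The conditions are satisfied if one of $u_\pm$ is in $L^p(|\ddc u\wedge T|)$ and one of $v_\pm$ is in $L^q(|\ddc v\wedge T|)$ for some $p,q>0$ with $pq\geq1$.
\end{theorem}

It is tempting to believe that \eqref{eq:P} and absolute convergence always imply \eqref{eq:ibp}. This is false, already on a Riemann surface. The obstruction can be measured by the tails
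\[
\tau_u(a):=\int_{\{|u|\geq a\}}|\ddc u\wedge T|.
\]

\begin{theorem}\label{thm:C}
Fix $X$ and $\theta$. Let $\lambda_1,\lambda_2:[1,\infty)\to(0,\infty)$ be non-increasing functions tending to $0$. The following are equivalent:
\begin{enumerate}
\item Formula \eqref{eq:ibp} holds whenever \eqref{eq:P} holds, both integrals converge absolutely, $\tau_u=\mathcal{O}(\lambda_1)$ and $\tau_v=\mathcal{O}(\lambda_2)$.
\item $\displaystyle\liminf_{a,b\to\infty}\big(b\lambda_1(a)+a\lambda_2(b)\big)=0$.
\end{enumerate}
When (2) fails, there is a counterexample with $\varphi_1,\varphi_2,\psi_1,\psi_2\in\cE(X,\theta)$.
\end{theorem}

In particular, the range $pq\geq1$ in Theorem~\ref{thm:B} is optimal, and no decay rate of $\tau_u$ can replace the one-sided bound in Theorem~\ref{thm:A} (Remark~\ref{rmk:sharp}).

The positive results are proved for an arbitrary closed positive current $T$ of bidimension $(1,1)$ on a compact complex manifold, K\"ahler or not. See Theorem~\ref{thm:main1} and Theorem~\ref{thm:main2}. When \eqref{eq:P} fails, residue terms appear, see Proposition~\ref{prop:res} and Corollary~\ref{cor:defect}.

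The proofs use the map $(u,v)$ from $X$ to the plane. On each quadrant, a truncation argument in the spirit of \cite{Ceg04} Theorem~3.2 gives a formula with two boundary terms, one on each of the adjacent half-axes. These terms may be infinite. The main observation is that finiteness passes from one half-axis to the next. So either all four terms are finite, and then they cancel, or all four are infinite. In our counterexamples, the image of $(u,v)$ is a spiral that crosses each half-axis infinitely often.

\section{Integration by parts}
\subsection{Notations}
Unless otherwise stated, $X$ is now a connected compact complex manifold of dimension $n$, $\omega$ is a Hermitian form, and $T$ is a closed positive current of bidimension $(1,1)$ on $X$.

Following \cite{Vu20}, a quasi-psh function $\rho$ is \emph{admissible} if $\omega\wedge T$ puts no mass on $\{\rho=-\infty\}$. A subset of such a set $\{\rho=-\infty\}$ is called \emph{negligible}. Let $\cA$ be the space of differences of bounded quasi-psh functions. Let $\cD$ be the space of differences of admissible functions; equalities and inequalities in $\cD$ are understood outside a negligible set. Both spaces are stable under $\max$ and $\min$, because
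\[
\max(\varphi_1-\varphi_2,\psi_1-\psi_2)=\max(\varphi_1+\psi_2,\psi_1+\varphi_2)-\varphi_2-\psi_2.
\]
We write $u^{[a]}:=\min(u,a)$.

For a finite signed measure $\mu$, $\|\mu\|$ is the total mass of $|\mu|$. If $f$ is a Borel function, $(f\mu)^{\pm}$ are the positive and negative parts of $f\mu$. The integral $\int_X f\mu$ is \emph{defined} if one of them has finite mass, and $f\mu$ is \emph{finite} if both have.

\subsection{Bounded potentials}
The material of this subsection is standard. We include proofs since $T$ is arbitrary and $X$ need not be K\"ahler.

For $f\in\cA$, let $Lf:=\ddc(fT)$ be the Bedford--Taylor product (\cite{BT82}). If $f$ is bounded and $C\omega$-psh, then $Lf+C\omega\wedge T$ is a positive measure and $\int_XLf=0$, so
\begin{equation}\label{eq:mass}
\|Lf\|\leq 2C\int_X\omega\wedge T.
\end{equation}
We will see in a moment that $\cA$ is an algebra, so we may define
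\[
\Gamma(f,g):=\tfrac12\big(L(fg)-fLg-gLf\big).
\]
For smooth functions, $Lf=\ddc f\wedge T$ and $\Gamma(f,g)=\dd f\wedge\dc g\wedge T$.

\begin{lemma}\label{lma:chain}
Let $f_1,\ldots,f_m,g\in\cA$, $f=(f_1,\ldots,f_m)$ and $F\in C^\infty(\mathbb{R}^m)$. Then $F(f)\in\cA$, and
\begin{gather*}
LF(f)=\sum_i\partial_iF(f)\,Lf_i+\sum_{i,j}\partial_i\partial_jF(f)\,\Gamma(f_i,f_j),\\
\Gamma(F(f),g)=\sum_i\partial_iF(f)\,\Gamma(f_i,g),\\
\Gamma(g,g)\geq0,\qquad\int_Xf_1\,Lg=-\int_X\Gamma(f_1,g).
\end{gather*}
\end{lemma}
\begin{proof}
All functions involved are smooth functions of a finite tuple $h$ of bounded $\omega$-psh functions. By \cite{BK07} Theorem~1, there are tuples $h^k$ of smooth $\omega$-psh functions decreasing to $h$. On a compact cube, every smooth function is a difference of two smooth convex functions that are increasing in each variable. If $G$ is of the latter kind, then $G(h^k)$ is a decreasing sequence of $C\omega$-psh functions, with $C$ independent of $k$. Hence $G(h)$ is bounded and quasi-psh, and $F(f)\in\cA$.

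If locally bounded psh functions $p^k,q^k$ decrease to locally bounded psh functions $p,q$, then $p^k\,\ddc q^k\wedge T\to p\,\ddc q\wedge T$ weakly (\cite{Dem12} Theorem~III.3.7). By bilinearity, we get
\[
G(h^k)\,LH(h^k)\to G(h)\,LH(h)
\]
weakly for all smooth $G,H$. Each assertion is a linear equality or inequality between finitely many measures of this type, or between their total masses. It holds for $h^k$ by calculus and Stokes' theorem, hence for $h$.
\end{proof}

Since $\Gamma$ is symmetric, bilinear and positive, we have
\begin{equation}\label{eq:CS}
|\Gamma(f,g)|(E)^2\leq\Gamma(f,f)(E)\cdot\Gamma(g,g)(E)
\end{equation}
for every Borel set $E$. Given an admissible $\rho\leq0$, set
\[
\chi_k:=\max(1+\rho/k,0)\in\cA.
\]
Then $\{\chi_k>0\}=\{\rho>-k\}$, and $\chi_k$ increases to $1$ on $\{\rho>-\infty\}$. By \eqref{eq:mass} and Lemma~\ref{lma:chain},
\begin{equation}\label{eq:cutoff}
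\|\Gamma(\chi_k,\chi_k)\|\leq\|L\chi_k\|=\mathcal{O}(1/k).
\end{equation}

\begin{lemma}\label{lma:local}
Let $f,g,h\in\cA$.
\begin{enumerate}
\item If $f=0$ on $\{h>0\}$, then $Lf$ and $\Gamma(f,g)$ vanish on $\{h>0\}$.
\item If $f\geq0$, then $Lf\geq0$ on $\{f=0\}$.
\item $\Gamma(f,g)$ vanishes on $\{f=c\}$ for each $c\in\mathbb{R}$.
\item $Lf$ and $\Gamma(f,g)$ put no mass on negligible sets.
\end{enumerate}
\end{lemma}
Here (1) is a form of plurifine locality, and (2) is a form of Kato's inequality (compare \cite{BP04}).
\begin{proof}
(1) Let $G$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\epsilon/2,\infty)$. Then $G(h)f=0$. Applying Lemma~\ref{lma:chain} to this product, we find that $Lf$ and $\Gamma(f,g)$ vanish on $\{h>\epsilon\}$. Let $\epsilon\to0+$.

(2) The function $G(x)=\epsilon(1-e^{-x/\epsilon})$ is concave, so $LG(f)\leq e^{-f/\epsilon}Lf$. As $\epsilon\to0+$, $G(f)\to0$ uniformly, so the left-hand side tends to $0$ as a distribution. The right-hand side tends to $\one_{\{f=0\}}Lf$.

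(3) With $G(x)=\epsilon\arctan((x-c)/\epsilon)$, we have
\[
\Gamma(f,f)(\{f=c\})\leq\int_XG'(f)\,\Gamma(f,f)=-\int_XG(f)\,Lf\leq2\epsilon\|Lf\|.
\]
Let $\epsilon\to0+$ and use \eqref{eq:CS}.

(4) It is enough to treat $Lf$ for a bounded $\omega$-psh function $f$. Let $\rho\leq0$ be admissible. The mass of the positive measure $Lf+\omega\wedge T$ on $\{\rho=-\infty\}$ is at most
\[
\int_X(1-\chi_k)(Lf+\omega\wedge T)=-\int_Xf\,L\chi_k+\int_X(1-\chi_k)\,\omega\wedge T,
\]
which tends to $0$ by \eqref{eq:cutoff}.
\end{proof}

\subsection{Unbounded potentials}
Let $u=\varphi_1-\varphi_2$ and $v=\psi_1-\psi_2$ be in $\cD$. Choose an admissible $\rho\leq0$ lying below the four potentials, and put
\[
u_k:=\max(\varphi_1,-k)-\max(\varphi_2,-k)\in\cA,
\]
and similarly for $v_k$. Define
\[
Lu:=Lu_k,\quad\Gamma(u,v):=\Gamma(u_k,v_k)\quad\text{on }\{\rho>-k\},
\]
and let both be zero on $\{\rho=-\infty\}$. By Lemma~\ref{lma:local}~(1), this is consistent as $k$ varies. By (1) and (4) of the same lemma, the result is unchanged if $\rho$ is decreased, or if $u_k,v_k$ are replaced by other elements of $\cA$ equal to $u,v$ on $\{\rho>-k\}$. So it is independent of all choices, $L$ is linear and $\Gamma$ is bilinear. These are the relative non-pluripolar products $\ddc u\wedge T$ and $\dd u\wedge\dc v\wedge T$ of \cite{Vu21} and \cite{Vu20}. By \eqref{eq:mass}, $\|Lu_k\|$ is bounded, so $Lu$ is a finite signed measure. The variation of $\Gamma(u,v)$ is only $\sigma$-finite in general.

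Lemma~\ref{lma:local} remains true for $f,g,h\in\cD$. Indeed, after decreasing $\rho$ so that the hypotheses hold on $\{\rho>-\infty\}$, we apply (1) to $f_k$, $g_k$, $\min(h_k,\chi_k)$, (2) to $(f_k)_+$, and (3), (4) to $f_k,g_k$. As a consequence, for $u,v\in\cD$ and $a\in\mathbb{R}$,
\begin{gather}
Lu_+\geq\one_{\{u>0\}}Lu,\quad\text{with equality outside }\{u=0\},\label{eq:kato}\\
Lu^{[a]}=\one_{\{u<a\}}Lu-\sigma_u^a,\label{eq:sigma}\\
\Gamma(u_+,v)=\one_{\{u>0\}}\Gamma(u,v),\quad\Gamma(u^{[a]},v)=\one_{\{u<a\}}\Gamma(u,v),\label{eq:gammatrunc}
\end{gather}
where $\sigma_u^a$ is a finite \emph{positive} measure carried by $\{u=a\}$. For its positivity, apply Lemma~\ref{lma:local}~(2) to $a-u^{[a]}$.

The next theorem is stated in \cite{Vu20} for K\"ahler manifolds. We recall Vu's cut-off argument, which does not need this assumption.

\begin{theorem}[\cite{Vu20} Theorem~2.6]\label{thm:bounded}
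If $u,v\in\cD$ are bounded, then $\Gamma(u,v)$ is finite and
\[
\int_Xu\,Lv=\int_Xv\,Lu=-\int_X\Gamma(u,v).
\]
\end{theorem}
\begin{proof}
Take $\rho$ such that $u,v$ are bounded on $\{\rho>-\infty\}$. There $|u_k|\leq|u|$, so $\|\Gamma(u_k,u_k)\|=-\int_Xu_k\,Lu_k$ is bounded in $k$. The same holds for $v_k$. By \eqref{eq:CS}, $\Gamma(u,v)$ is finite. Lemma~\ref{lma:chain} gives
\[
\int_X\chi_ku\,Lv+\int_X\chi_k\,\Gamma(u,v)=-\int_Xu_k\,\Gamma(\chi_k,v_k).
\]
The right-hand side tends to $0$ by \eqref{eq:CS} and \eqref{eq:cutoff}. We conclude by dominated convergence and the symmetry of $\Gamma$.
\end{proof}

In particular, $\int_XLu=0$ for bounded $u\in\cD$. So \eqref{eq:sigma} gives
\begin{equation}\label{eq:sigmamass}
\|\sigma_u^a\|=\int_{\{u<a\}}Lu\qquad\text{for }u\geq0,\ a>0.
\end{equation}

\begin{definition}
A function $u\in\cD$ is \emph{balanced} if $\int_XLu_+=\int_XLu_-=0$.
\end{definition}

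Bounded functions are balanced. If $u$ is balanced, then $\int_XLu=0$, and $-u$, $u_\pm$ are balanced. So is $u+c$ for $c\in\mathbb{R}$, since $(u+c)_\pm-u_\pm$ is bounded. Put $\tau_u(a):=|Lu|(\{|u|\geq a\})$, which tends to $0$ as $a\to\infty$. For balanced $u$ and $a>0$, \eqref{eq:sigmamass} and \eqref{eq:kato} give $\|\sigma^a_{u_\pm}\|=\mp Lu(\{\pm u\geq a\})$, hence
\begin{equation}\label{eq:tail}
\|\sigma^a_{u_+}\|+\|\sigma^a_{u_-}\|\leq\tau_u(a).
\end{equation}

Let us relate these notions to the setting of the introduction. Recall that $P[\varphi]$ is the usc regularization of the supremum of all $\psi\in\PSH(X,\theta)$ such that $\psi\leq0$ and $\psi\leq\varphi+C$ for some constant $C$. We use three facts about a big class on a compact K\"ahler manifold.
\begin{itemize}
\item[(a)] The mass $\int_X\theta_{\gamma_1}\wedge\cdots\wedge\theta_{\gamma_n}$ does not decrease when the $\gamma_i$ are replaced by less singular potentials (\cite{WN19}, \cite{DDNL18} Theorem~2.4).
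\item[(b)] It is unchanged when some of the $\gamma_i$ are replaced by $P[\gamma_i]$ (\cite{DDNL18} Theorem~2.3 and Remark~2.5, together with (a)).
\item[(c)] If $\psi$ is more singular than $\varphi$ and $\int_X\theta_\psi^n=\int_X\theta_\varphi^n>0$, then $P[\psi]=P[\varphi]$ (\cite{DDNL18} Theorem~1.3).
\end{itemize}

\begin{proposition}\label{prop:kahler}
Let $X$, $\theta$, $u=\varphi_1-\varphi_2$ and $T=\theta_{\gamma_1}\wedge\cdots\wedge\theta_{\gamma_{n-1}}$ be as in the introduction. Then $u\in\cD$ and $Lu=\theta_{\varphi_1}\wedge T-\theta_{\varphi_2}\wedge T$. If $P[\varphi_1]=P[\varphi_2]$, then $u$ is balanced. Conversely, if $\int_X\theta_{\varphi_1}^n>0$ and $u$ is balanced for every choice of the $\gamma_i$, then $P[\varphi_1]=P[\varphi_2]$.
\end{proposition}
\begin{proof}
The current $T$ is closed and positive (\cite{BEGZ10} Theorem~1.8) and does not charge pluripolar sets, so all quasi-psh functions are admissible. The non-pluripolar product of $\theta_{\varphi_j}$ relative to $T$, which is $\theta\wedge T+L\varphi_j$, equals the non-pluripolar product $\theta_{\varphi_j}\wedge\theta_{\gamma_1}\wedge\cdots\wedge\theta_{\gamma_{n-1}}$ (\cite{Vu21} Proposition~3.5, recalled in \cite{Vu20} Proposition~2.1). This gives the formula for $Lu$.

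Let $\varphi=\max(\varphi_1,\varphi_2)$. As $u_+=\varphi-\varphi_2$ and $u_-=\varphi-\varphi_1$, $u$ is balanced if and only if
\[
\int_X\theta_{\varphi_1}\wedge T=\int_X\theta_{\varphi}\wedge T=\int_X\theta_{\varphi_2}\wedge T.
\]
If $P[\varphi_1]=P[\varphi_2]$, then $\varphi$ is less singular than $\varphi_j$ and more singular than $P[\varphi_j]$, so these equalities follow from (a) and (b). Conversely, taking $T=\theta_{\varphi_j}^l\wedge\theta_\varphi^{n-1-l}$ for $l=0,\ldots,n-1$, we get $\int_X\theta_{\varphi_j}^n=\int_X\theta_\varphi^n$ for $j=1,2$. Then $P[\varphi_j]=P[\varphi]$ by (c).
\end{proof}

\subsection{Integration by parts}
\begin{theorem}\label{thm:main1}
Let $u,v\in\cD$ be balanced. Assume that one of the four functions $\min(\pm u,\pm v)$ is bounded from above. If $\int_Xu\,Lv$ and $\int_Xv\,Lu$ are defined in $[-\infty,\infty]$, then they are equal.
\end{theorem}

By Proposition~\ref{prop:kahler}, this contains Theorem~\ref{thm:A}. For the general case, consider the eight measures
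\begin{equation}\label{eq:eight}
u_\pm\,Lv_\pm,\qquad v_\pm\,Lu_\pm,
\end{equation}
the signs being independent. For a bounded open rectangle $R\subseteq\mathbb{R}^2$ with sides parallel to the axes, let
\[
E(R):=\int_{\{(u,v)\in R\}}\Gamma(u,v).
\]
This integral converges absolutely by \eqref{eq:gammatrunc} and Theorem~\ref{thm:bounded}.

\begin{theorem}\label{thm:main2}
Let $u,v\in\cD$ be balanced, with $u\,Lv$ and $v\,Lu$ finite. The following are equivalent:
\begin{enumerate}
\item $E\big((-a',a)\times(-b',b)\big)$ has a finite limit as $a,a',b,b'\to\infty$.
\item Possibly after changing the sign of $u$ or $v$, there is $c\in\mathbb{R}$ such that $E\big((c,a)\times(c,b)\big)$ is bounded for $a,b>c$.
\item One of the measures \eqref{eq:eight} is finite.
\item All the measures \eqref{eq:eight} are finite.
\end{enumerate}
In this case, $\int_Xu\,Lv=\int_Xv\,Lu$, and the limit in (1) is $-\int_Xu\,Lv$.
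\end{theorem}

Since $2Lu_\pm=L|u|\pm Lu$ and $2Lv_\pm=L|v|\pm Lv$, this gives Theorem~\ref{thm:B} except for its last assertion, which is Corollary~\ref{cor:Lp} below.

We begin with a single quadrant. Let $u,v\in\cD$ be non-negative. For $a,b>0$, set
\[
A(a,b):=\int_Xu^{[a]}\,\sigma_v^b\geq0,\qquad B(a,b):=\int_Xv^{[b]}\,\sigma_u^a\geq0.
\]
Applying Theorem~\ref{thm:bounded} to $u^{[a]},v^{[b]}$ and using \eqref{eq:sigma}, we obtain
\begin{equation}\label{eq:basic}
\begin{split}
\int_X\Gamma(u^{[a]},v^{[b]})&=A(a,b)-\int_{\{v<b\}}u^{[a]}\,Lv\\
&=B(a,b)-\int_{\{u<a\}}v^{[b]}\,Lu.
\end{split}
\end{equation}

\begin{lemma}\label{lma:ineq}
Let $u,v\in\cD$ be non-negative, with $v$ balanced. If $(u\,Lv)^-$ and $(v\,Lu)^+$ are finite, then $u\,Lv$ and $v\,Lu$ are finite.
\end{lemma}
\begin{proof}
By \eqref{eq:basic} and \eqref{eq:tail},
\[
\int_{\{v<b\}}u^{[a]}\,Lv\leq\int_{\{u<a\}}v^{[b]}\,Lu+a\,\tau_v(b).
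\]
Let $b\to\infty$ and then $a\to\infty$, applying monotone convergence to the positive and negative parts separately. We get
\[
-\infty<\int_Xu\,Lv\leq\int_Xv\,Lu<\infty.\qedhere
\]
\end{proof}

The next proposition makes no assumption on the singularity types.

\begin{proposition}\label{prop:res}
Let $u,v\in\cD$ be non-negative, with $u\,Lv$ and $v\,Lu$ finite. Then the limits
\[
\Res_v(u):=\lim_{b\to\infty}\int_Xu\,\sigma_v^b,\qquad\Res_u(v):=\lim_{a\to\infty}\int_Xv\,\sigma_u^a
\]
exist in $[0,\infty]$, and
\[
\lim_{a,b\to\infty}\int_X\Gamma(u^{[a]},v^{[b]})=\Res_v(u)-\int_Xu\,Lv=\Res_u(v)-\int_Xv\,Lu.
\]
If $v$ is balanced, then $\Res_v(u)=0$.
\end{proposition}
\begin{proof}
Let $D=\int_Xu\,Lv-\int_Xv\,Lu$ and $\epsilon>0$. By \eqref{eq:basic} and dominated convergence, there is $c>0$ such that $|A-B-D|\leq\epsilon$ on $[c,\infty)^2$. Now $A$ is non-decreasing in $a$, while $B$ is non-decreasing in $b$. So for $a'\geq a\geq c$ and $b'\geq b\geq c$,
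\begin{equation}\label{eq:almost}
A(a',b')\geq A(a,b')\geq B(a,b')+D-\epsilon\geq B(a,b)+D-\epsilon\geq A(a,b)-2\epsilon.
\end{equation}
Hence $A(a,b)$ has a limit in $[0,\infty]$ as $a,b\to\infty$, and so does $B(a,b)$. Since $\int_Xu\,\sigma_v^b=\lim_{a\to\infty}A(a,b)$, the limit $\Res_v(u)$ exists and equals $\lim A$. Likewise $\Res_u(v)=\lim B$. The formula now follows from \eqref{eq:basic}.

If $v$ is balanced, \eqref{eq:almost} with $a'=a$ and \eqref{eq:tail} give $A(a,b)\leq a\,\tau_v(b')+2\epsilon$. Letting $b'\to\infty$, we find $A\leq2\epsilon$ on $[c,\infty)^2$.
\end{proof}

We now go around the four quadrants.

\begin{lemma}\label{lma:turn}
Let $u,v\in\cD$ be balanced, with $(u\,Lv)^-$ and $(v\,Lu)^+$ finite. If one of the measures \eqref{eq:eight} is finite, then all of them are, and $\int_Xu\,Lv=\int_Xv\,Lu\in\mathbb{R}$.
\end{lemma}
\begin{proof}
With indices in $\mathbb{Z}/4\mathbb{Z}$, put
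\[
(s_0,s_1,s_2,s_3):=(v,u,-v,-u),\qquad w_j:=(s_j)_+.
\]
The measures \eqref{eq:eight} are $w_j\,Lw_{j+1}$ and $w_{j+1}\,Lw_j$. Each $s_j\,Ls_{j+1}$ is equal to $v\,Lu$ or to $-u\,Lv$. Restricting to $\{s_j>0\}$, we see that
\begin{equation}\label{eq:hyp}
(w_j\,Ls_{j+1})^+\text{ is finite for every }j.
\end{equation}

\textbf{Step 1}. If $(w_j\,Lw_{j+1})^+$ is finite, then $w_j\,Lw_{j+1}$ and $w_{j+1}\,Lw_j$ are finite.

Indeed, by \eqref{eq:kato} and $s_j=-s_{j+2}$,
\[
w_{j+1}\,Lw_j\geq-\one_{\{s_j>0\}}\,w_{j+1}\,Ls_{j+2}.
\]
So $(w_{j+1}\,Lw_j)^-$ is finite by \eqref{eq:hyp}, and Lemma~\ref{lma:ineq} applies to the pair $(w_{j+1},w_j)$.

\textbf{Step 2}. If $w_{j+1}\,Lw_j$ is finite, then $(w_{j+1}\,Lw_{j+2})^+$ is finite.

This follows from \eqref{eq:hyp}, because $w_{j+2}=w_j+s_{j+2}$.

\textbf{Step 3}. Starting from any finite measure in \eqref{eq:eight} and alternating the two steps, we find that all eight are finite. By Proposition~\ref{prop:res},
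\[
\int_Xw_j\,Lw_{j+1}=\int_Xw_{j+1}\,Lw_j
\]
for every $j$. We conclude by expanding $u=u_+-u_-$ and $v=v_+-v_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
After changing signs, $\min(u,v)$ is bounded from above. As $Lu$ and $Lv$ are finite measures of total mass $0$, subtracting a constant from $u$ and $v$ affects neither integral. So we may assume that $\min(u,v)\leq0$. Then $v_+=0$ on $\{u>0\}$, hence $u_+\,Lv_+=0$ by locality. Similarly $v_+\,Lu_+=0$.

Suppose that the two integrals differ. By symmetry, we may assume $\int_Xu\,Lv>\int_Xv\,Lu$. Then the first is not $-\infty$ and the second is not $+\infty$, so $(u\,Lv)^-$ and $(v\,Lu)^+$ are finite. This contradicts Lemma~\ref{lma:turn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
(3) $\Rightarrow$ (4) is Lemma~\ref{lma:turn}, which also gives the equality of the two integrals.

(4) $\Rightarrow$ (1). By \eqref{eq:gammatrunc} and Lemma~\ref{lma:local}~(3),
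\[
E\big((-a',a)\times(-b',b)\big)=\int_X\Gamma\big(u_+^{[a]}-u_-^{[a']},\,v_+^{[b]}-v_-^{[b']}\big).
\]
Apply Proposition~\ref{prop:res} to the four pairs $(u_\pm,v_\pm)$. All residues vanish, so the limit exists and equals $-\int_Xu\,Lv$.

(1) $\Rightarrow$ (2). Choose $c>0$ such that $e(a,b):=E\big((-c,a)\times(-c,b)\big)$ is bounded for $a,b\geq c$. Since $\Gamma(u,v)$ vanishes on the level sets of $u$ and $v$,
\[
E\big((c,a)\times(c,b)\big)=e(a,b)-e(a,c)-e(c,b)+e(c,c).
\]

(2) $\Rightarrow$ (3). Let $U=(u-c)_+$ and $V=(v-c)_+$. By assumption, $\int_X\Gamma(U^{[a]},V^{[b]})$ is bounded. By \eqref{eq:basic} and \eqref{eq:tail}, it tends to $-\int_XU^{[a]}\,LV$ as $b\to\infty$. So the latter integral is bounded in $a$. Since $(U\,LV)^-$ is finite by \eqref{eq:kato}, monotone convergence shows that $U\,LV$ is finite.

As $U-u_+$ is bounded, $u_+\,LV$ is finite too. Lemma~\ref{lma:turn}, applied to the pair $(u,v-c)$, shows that $V\,Lu_+$ is finite. As $V-v_+$ is bounded, $v_+\,Lu_+$ is finite.
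\end{proof}

\begin{corollary}\label{cor:Lp}
Let $u,v\in\cD$ be balanced, with $u\,Lv$ and $v\,Lu$ finite. Assume that one of $u_\pm$ is in $L^p(|Lu|)$ and one of $v_\pm$ is in $L^q(|Lv|)$, where $p,q>0$ and $pq\geq1$. Then the conditions of Theorem~\ref{thm:main2} hold.
\end{corollary}
\begin{proof}
We may assume that the two functions are $U=u_+$ and $V=v_+$, and that $q=1/p$. For $k\geq0$, let
\[
a_k=2^k,\quad b_k=2^{kp},\quad h_k=U^{[a_{k+1}]}-U^{[a_k]}.
\]
Then $0\leq h_k\leq a_k$ and $\sum_kh_k=(U-1)_+$. The integrability assumptions imply
\[
\sum_k\big(a_k\,\tau_V(b_k)+b_k\,\tau_U(a_k)\big)<\infty.
\]
By \eqref{eq:sigma}, $Lh_k\leq\one_{\{a_k\leq u<a_{k+1}\}}Lu+\sigma_U^{a_k}$. So Theorem~\ref{thm:bounded} for $h_k$ and $V^{[b_k]}$, together with \eqref{eq:tail}, gives
\[
\int_{\{V<b_k\}}h_k\,LV\leq a_k\,\tau_V(b_k)+b_k\,\tau_U(a_k)+\int_{\{a_k\leq u<a_{k+1}\}}|v|\,|Lu|.
\]
Recall that $LV=Lv$ on $\{V>0\}$ and $LV\geq0$ on $\{V=0\}$. The left-hand side is therefore at least $\int_{\{V=0\}}h_k\,LV-\int_Xh_k\,|Lv|$. Summing over $k$, we get
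\[
\int_{\{V=0\}}(U-1)_+\,LV<\infty.
\]
Hence $U\,LV$ is finite, which is condition (3).
\end{proof}

For ordered potentials, there is a version without any integrability assumption.

\begin{corollary}
In the setting of the introduction, assume \eqref{eq:P}, $\varphi_1\geq\varphi_2$ and $\psi_1\geq\psi_2$. Then the following equality holds in $[0,\infty]$:
\[
\int_Xu\,\theta_{\psi_1}\wedge T+\int_Xv\,\theta_{\varphi_2}\wedge T=\int_Xu\,\theta_{\psi_2}\wedge T+\int_Xv\,\theta_{\varphi_1}\wedge T.
\]
\end{corollary}
\begin{proof}
If both sides are infinite, there is nothing to prove. By symmetry, assume that the right-hand side is finite. Then $(u\,Lv)^-$ and $(v\,Lu)^+$ are finite. By Lemma~\ref{lma:turn}, $u\,Lv$ and $v\,Lu$ are finite with equal integrals. So all four terms are finite and the equality holds.
\end{proof}

When only one of the two functions is balanced, we can compute the error.

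\begin{corollary}\label{cor:defect}
Let $u,v\in\cD$, with $u$ balanced. Assume that $v\,Lu$, $u\,Lv_+$ and $u\,Lv_-$ are finite. Then
\[
\int_Xu\,Lv-\int_Xv\,Lu=\lim_{b\to\infty}\int_Xu\,\big(\sigma^b_{v_+}-\sigma^b_{v_-}\big).
\]
\end{corollary}
\begin{proof}
Let $U\in\{u_+,u_-\}$ and $V\in\{v_+,v_-\}$. Then $U\,LV$ is finite by assumption, and $(V\,LU)^-$ is finite by \eqref{eq:kato}. By Lemma~\ref{lma:ineq} for the pair $(V,U)$, $V\,LU$ is finite. Since $U$ is balanced, Proposition~\ref{prop:res} gives
\[
\int_XU\,LV-\int_XV\,LU=\Res_V(U)<\infty.
\]
Add the four identities with the appropriate signs.
\end{proof}

\subsection{Sharpness}
We first check that it is necessary to work with balanced functions.

\begin{remark}\label{rmk:necessary}
Let $v\in\cD$ and $u=\min(v_+,1)$. Then $Lu$ is carried by $\{0\leq v\leq1\}$, so Corollary~\ref{cor:defect} applies. With \eqref{eq:sigmamass}, it gives
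\[
\int_Xu\,Lv-\int_Xv\,Lu=\int_XLv_+.
\]
The same applies to $-v$. Together with Theorem~\ref{thm:main1}, this shows that $v$ is balanced if and only if $\int_Xu\,Lv=\int_Xv\,Lu$ for all bounded $u\in\cD$ with $v\,Lu$ finite.

In the setting of the introduction, $u=\max(\psi_1,\psi_2)-\max(\psi_1-1,\psi_2)$ is a bounded difference of $\theta$-psh functions. So by Proposition~\ref{prop:kahler}, if $\int_X\theta_{\psi_1}^n>0$ and $P[\psi_1]\neq P[\psi_2]$, then \eqref{eq:ibp} fails for some $T$ and some bounded $u$.
\end{remark}

The next estimate gives (2) $\Rightarrow$ (1) in Theorem~\ref{thm:C}.

\begin{proposition}\label{prop:tails}
Let $u,v\in\cD$ be balanced, with $u\,Lv$ and $v\,Lu$ finite. Then
\[
\left|\int_Xu\,Lv-\int_Xv\,Lu\right|\leq\liminf_{a,b\to\infty}\big(b\,\tau_u(a)+a\,\tau_v(b)\big).
\]
\end{proposition}
\begin{proof}
Let $\tilde u=u_+^{[a]}-u_-^{[a]}$ and $\tilde v=v_+^{[b]}-v_-^{[b]}$. By \eqref{eq:kato} and \eqref{eq:sigma},
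\[
L\tilde u=\one_{\{|u|<a\}}Lu-\sigma^a_{u_+}+\sigma^a_{u_-},
\]
and similarly for $\tilde v$. Theorem~\ref{thm:bounded} and \eqref{eq:tail} give
\[
\left|\int_{\{|v|<b\}}\tilde u\,Lv-\int_{\{|u|<a\}}\tilde v\,Lu\right|\leq b\,\tau_u(a)+a\,\tau_v(b).
\]
We conclude by dominated convergence.
\end{proof}

The following theorem gives the converse and completes the proof of Theorem~\ref{thm:C}.

\begin{theorem}\label{thm:example}
Let $X$ be a compact K\"ahler manifold and let the class of $\theta$ be big. Let $\lambda_1,\lambda_2:[1,\infty)\to(0,\infty)$ be non-increasing functions tending to $0$, such that
\begin{equation}\label{eq:slow}
\liminf_{a,b\to\infty}\big(b\lambda_1(a)+a\lambda_2(b)\big)>0.
\end{equation}
Then there are $\varphi_j,\psi_j\in\cE(X,\theta)$ ($j=1,2$) satisfying \eqref{eq:P}, and $\gamma\in\PSH(X,\theta)$, such that for $T=\theta_\gamma^{n-1}$ we have $\tau_u=\mathcal{O}(\lambda_1)$, $\tau_v=\mathcal{O}(\lambda_2)$ and
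\[
\int_X|v|\,\theta_{\varphi_j}\wedge T=0,\qquad\int_X|u|\,\theta_{\psi_j}\wedge T<\infty,\qquad\int_Xu\,\ddc v\wedge T>0.
\]
\end{theorem}
\begin{proof}
\textbf{Step 1}. We construct a background potential. Let $\omega$ be a K\"ahler form. By \cite{Bou04} Theorem~3.17, there is $\eta\in\PSH(X,\theta)$ which is smooth near some point $x$ and satisfies $\theta_\eta\geq\delta\omega$ for some $\delta>0$. Replace $\eta$ by $\max(\eta,V_\theta-C)$, where $V_\theta\leq0$ has minimal singularities and $C$ is large. Then $\eta$ has minimal singularities and is unchanged near $x$.

In suitable coordinates $z$ centered at $x$, we can write $\theta_\eta=\ddc h$ with $h$ smooth and $h=|z|^2+\mathcal{O}(|z|^3)$. Fix $r>0$ so that this holds, with $\theta_\eta\geq\delta\omega$ and $h\geq|z|^2/2$, on $\{|z|\leq3r\}$. Set
\[
\eta_0:=\eta+(r^2/4-h)_+\quad\text{on }\{|z|<3r\},\qquad\eta_0:=\eta\quad\text{elsewhere}.
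\]
On this ball, $\theta_{\eta_0}=\ddc\max(h,r^2/4)$. So $\eta_0\in\PSH(X,\theta)$ has minimal singularities, $\theta_{\eta_0}\geq\delta\omega$ on $\{r<|z|<3r\}$, and $\theta_{\eta_0}=0$ on a smaller ball $W=\{|z|<r_*\}$ with $r_*<r$. Put
\[
t:=\log\frac{r_*^2}{|z|^2}-1,
\]
so that $W=\{t>-1\}$.

\textbf{Step 2}. We construct the potentials. Let $U,V$ be the functions of Proposition~\ref{prop:spiral}. Define convex functions $f_1,f_2$ on $\mathbb{R}$ by
\[
f_1''=(U'')^+,\quad f_2''=(U'')^-,\quad f_j'(+\infty)=0,\quad f_j(0)=0.
\]
Then $f_1-f_2=U$. Each $f_j$ is non-increasing, affine on $(-\infty,0]$, and $f_j(s)=o(s)$ as $s\to+\infty$. Define $g_1,g_2$ in the same way from $V$. The functions $f_j(t)$, $g_j(t)$ and $-t$ are psh on $\{|z|<3r\}$ and smooth outside $W$.

Let $\chi\in C_0^\infty(\{|z|<3r\})$ satisfy $0\leq\chi\leq1$ and $\chi=1$ on $\{|z|\leq2r\}$. For a small enough $\kappa\in(0,1]$, the functions
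\[
\varphi_j:=\eta_0+\kappa\chi f_j(t),\quad\psi_j:=\eta_0+\kappa\chi g_j(t),\quad\gamma:=\eta_0-\kappa\chi t
\]
are $\theta$-psh, since the derivatives of $\chi$ are supported where $\theta_{\eta_0}\geq\delta\omega$. We have $u=\kappa U(t)$ and $v=\kappa V(t)$ on $W\setminus\{x\}$, and $u=v=0$ outside $\{t>0\}$.

For each $\epsilon\in(0,1)$, $\varphi_j$ is less singular than $(1-\epsilon)\eta_0+\epsilon\gamma$. By fact (a) and multilinearity,
\[
\int_X\theta_{\varphi_j}^n\geq(1-\epsilon)^n\int_X\theta_{\eta_0}^n.
\]
Hence $\varphi_j\in\cE(X,\theta)$, and $P[\varphi_j]=P[\eta_0]$ by fact (c). The same holds for $\psi_j$.

\textbf{Step 3}. We compute the measures. On $W\setminus\{x\}$, all potentials are locally bounded and $T=\kappa^{n-1}(\ddc\log|z|^2)^{n-1}$. For $s\geq0$, consider the measure
\[
m_s:=\ddc(s-t)_+\wedge(\ddc\log|z|^2)^{n-1}
\]
on $W\setminus\{x\}$. As $(\ddc\log|z|^2)^n=0$ away from $x$, $m_s$ is carried by the sphere $\{t=s\}$. By Stokes' theorem, its mass $c>0$ is that of $(\ddc\log|z|^2)^n$ at the origin, and so does not depend on $s$.

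Locally, $f_j(t)$ is an affine function of $t$ plus a finite sum of terms $f_j''(\{s\})(s-t)_+$. Since non-pluripolar products do not charge $x$, we get on $W$
\[
\theta_{\varphi_j}\wedge T=\kappa^n\sum_sf_j''(\{s\})\,m_s,\qquad\theta_{\psi_j}\wedge T=\kappa^n\sum_sg_j''(\{s\})\,m_s.
\]
By Proposition~\ref{prop:spiral}~(2), $v$ vanishes almost everywhere for $\theta_{\varphi_j}\wedge T$, and
\[
\sum_{j=1}^2\int_X|u|\,\theta_{\psi_j}\wedge T=\int_Xu\,\ddc v\wedge T=c\kappa^{n+1}.
\]
Finally, by Proposition~\ref{prop:spiral}~(3),
\[
\tau_u(a)=c\kappa^n\,|U''|(\{|U|\geq a/\kappa\})=\mathcal{O}(\lambda_1(a)),
\]
and similarly $\tau_v=\mathcal{O}(\lambda_2)$.
\end{proof}

\begin{remark}\label{rmk:sharp}
Let $p,q>0$ with $pq<1$, and choose $p'\in(p,1/q)$. The functions $\lambda_1(a)=a^{-p'}$ and $\lambda_2(b)=b^{-1/p'}$ satisfy \eqref{eq:slow}. We get a counterexample to \eqref{eq:ibp} with $u\in L^p(|Lu|)$ and $v\in L^q(|Lv|)$. So Corollary~\ref{cor:Lp} covers the whole possible range of exponents.

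Next let $\lambda_1$ be arbitrary, however fast it decays. Then \eqref{eq:slow} holds with
\[
\lambda_2(b):=\big(\inf\{a\geq1:b\lambda_1(a)<1\}\big)^{-1}.
\]
So there is a counterexample with $\tau_u=\mathcal{O}(\lambda_1)$.
\end{remark}

\appendix
\section{A polygonal spiral}
Second derivatives are taken in the sense of distributions.

\begin{proposition}\label{prop:spiral}
Let $\lambda_1,\lambda_2$ be as in Theorem~\ref{thm:example}. There are continuous functions $U,V:\mathbb{R}\to\mathbb{R}$, vanishing on $(-\infty,0]$ and piecewise affine with a locally finite set of break points, such that:
\begin{enumerate}
\item $U''$ and $V''$ are finite measures, and $U'(s),V'(s)\to0$ as $s\to+\infty$.
\item $V=0$ on $\Supp U''$, and $UV''$ is the Dirac mass $\delta_1$.
\item $|U''|(\{|U|\geq a\})=\mathcal{O}(\lambda_1(a))$ and $|V''|(\{|V|\geq b\})=\mathcal{O}(\lambda_2(b))$.
\end{enumerate}
\end{proposition}
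\begin{proof}
After multiplying $\lambda_1,\lambda_2$ by a constant, we find $R\geq1$ such that
\begin{equation}\label{eq:dichotomy}
b\lambda_1(a)\geq1\quad\text{or}\quad a\lambda_2(b)\geq1,\qquad\text{for all }a,b\geq R.
\end{equation}
Write $\Lambda_j=\lambda_1$ for even $j$, and $\Lambda_j=\lambda_2$ for odd $j$.

\textbf{Step 1}. There are numbers $r_j\geq R$ ($j\geq0$) such that
\begin{equation}\label{eq:radii}
r_{j+1}\geq2r_{j-1},\qquad2r_{j-1}\Lambda_j(r_j)\geq1\qquad(j\geq1).
\end{equation}

Put $\ell_1=R$, and choose $r_0\geq R$ with $2r_0\Lambda_1(\ell_1)\geq1$. Suppose that $r_{j-1},\ell_j\geq R$ satisfy $2r_{j-1}\Lambda_j(\ell_j)\geq1$. Let $r_j$ be the largest number of the form $2^m\ell_j$, $m\in\mathbb{Z}_{\geq0}$, with $2r_{j-1}\Lambda_j(r_j)\geq1$. Then $2r_{j-1}\Lambda_j(2r_j)<1$, so \eqref{eq:dichotomy} gives $2r_j\Lambda_{j+1}(2r_{j-1})\geq1$. The induction continues with $\ell_{j+1}=2r_{j-1}$.

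\textbf{Step 2}. Let $t_0=1$ and $t_{j+1}=t_j+r_jr_{j+1}$. Let $\zeta=U+\mathrm{i}V$ be the continuous function which is $0$ on $(-\infty,0]$, satisfies $\zeta(t_j)=\mathrm{i}^jr_j$, and is affine on $[0,t_0]$ and on each $[t_j,t_{j+1}]$. On $(t_j,t_{j+1})$,
\[
\zeta'=\frac{\mathrm{i}^{j+1}}{r_j}-\frac{\mathrm{i}^j}{r_{j+1}}.
\]
Therefore
\[
\zeta''=r_0\,\delta_0+\Big(\frac{\mathrm{i}}{r_0}-\frac1{r_1}-r_0\Big)\delta_{t_0}-\sum_{j\geq1}\mathrm{i}^j\Big(\frac1{r_{j-1}}+\frac1{r_{j+1}}\Big)\delta_{t_j}.
\]
By \eqref{eq:radii}, $\sum_j1/r_j<\infty$, which gives (1).

The measure $U''$ is carried by $0$ and the $t_j$ with $j$ even, where $V=0$. The measure $V''$ is carried by $t_0$ and the $t_j$ with $j$ odd. At the latter points $U=0$, while $U(t_0)V''(\{t_0\})=1$. This is (2).

For (3), let $a>r_0$ and let $j$ be the first even index with $r_j\geq a$. By \eqref{eq:radii},
\[
|U''|(\{|U|\geq a\})=\frac1{r_{j-1}}+2\sum_{l\geq0}\frac1{r_{j+1+2l}}\leq\frac3{r_{j-1}}\leq6\lambda_1(r_j)\leq6\lambda_1(a).
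\]
The estimate for $V$ is obtained in the same way from the odd indices.
\end{proof}

\begin{thebibliography}{BEGZ10}

\bibitem[BEGZ10]{BEGZ10} S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. \textbf{205} (2010), 199--262.

\bibitem[BK07]{BK07} Z.~B{\l}ocki and S.~Ko{\l}odziej, \emph{On regularization of plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2089--2093.

\bibitem[BLSZ26]{BLSZ26} P.~Badiane, C.~H.~Lu, S.~Sambou and A.~Zeriahi, \emph{Complex Monge--Amp\`ere equations with boundary values: a variational approach}, arXiv:2610.13478.

\bibitem[Bou04]{Bou04} S.~Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 45--76.

\bibitem[BP04]{BP04} H.~Brezis and A.~C.~Ponce, \emph{Kato's inequality when $\Delta u$ is a measure}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004), 599--604.

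\bibitem[BT82]{BT82} E.~Bedford and B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem[Ceg04]{Ceg04} U.~Cegrell, \emph{The general definition of the complex Monge--Amp\`ere operator}, Ann. Inst. Fourier \textbf{54} (2004), 159--179.

\bibitem[DDNL18]{DDNL18} T.~Darvas, E.~Di~Nezza and C.~H.~Lu, \emph{Monotonicity of nonpluripolar products and complex Monge--Amp\`ere equations with prescribed singularity}, Anal. PDE \textbf{11} (2018), 2049--2087.

\bibitem[Dem12]{Dem12} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[DL26]{DL26} H.-S.~Do and G.~Le, \emph{Integration by parts for plurisubharmonic functions}, arXiv:2606.28957.

\bibitem[DNV25]{DNV25} T.~D.~Do, D.-B.~Nguyen and D.-V.~Vu, \emph{Non-collapsing volume estimate for local K\"ahler metrics in big cohomology classes}, arXiv:2502.16136.

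\bibitem[Lu21]{Lu21} C.~H.~Lu, \emph{Comparison of Monge--Amp\`ere capacities}, Ann. Polon. Math. \textbf{126} (2021), 31--53.

\bibitem[RWN14]{RWN14} J.~Ross and D.~Witt~Nystr\"om, \emph{Analytic test configurations and geodesic rays}, J. Symplectic Geom. \textbf{12} (2014), 125--169.

\bibitem[Vu20]{Vu20} D.-V.~Vu, \emph{Convexity of the class of currents with finite relative energy}, arXiv:2005.13241.

\bibitem[Vu21]{Vu21} D.-V.~Vu, \emph{Relative non-pluripolar product of currents}, Ann. Global Anal. Geom. \textbf{60} (2021), 269--311.

\bibitem[WN19]{WN19} D.~Witt~Nystr\"om, \emph{Monotonicity of non-pluripolar Monge--Amp\`ere masses}, Indiana Univ. Math. J. \textbf{68} (2019), 579--591.

\bibitem[Xia19]{Xia19} M.~Xia, \emph{Integration by parts formula for non-pluripolar product}, arXiv:1907.06359.

\bibitem[Xia26]{Xia26} M.~Xia, \emph{Singularities in global pluripotential theory}, arXiv:2611.33697.

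\end{thebibliography}

\end{document}
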